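# Chopped ideals of general points have the expected Hilbert function in all but boundedly many cases in each degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesmundo, Kayser and Telen conjectured a formula for the Hilbert function of the ideal generated by the lowest-degree forms through general points of $\mathbb P^n$. We prove it whenever the number of these forms exceeds a constant depending only on $n$, and in all cases when $n=2$. The main step is a uniform maximal rank theorem: for the ideal $I$ of general points, $S_e\otimes I_d\to I_{d+e}$ has maximal rank as soon as $d\ge K_ne$.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic zero, let $S=\Bbbk[x_0,\dots,x_n]$, and put $N_t=\dim S_t$. Let $I$ be the ideal of $r$ general points of $\mathbb P^n$. Let $d$ be the least integer with $N_d\ge r$, and put
$$s=\dim I_d=N_d-r .$$
The ideal $I$ is generated in degrees $d$ and $d+1$. Its *chopped ideal* $I_{\langle d\rangle}$ is generated by $I_d$.

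The Expected Syzygy Conjecture [GKT, Conjecture 1] states that
$$
\dim (I_{\langle d\rangle})_{d+e}=
\begin{cases}
\sum_{i\ge1}(-1)^{i+1}\binom si N_{d+e-id},&0\le e<\gamma,\\
N_{d+e}-r,&e\ge\gamma,
\end{cases}\tag{ESC}
$$
where $\gamma$ is the least $e>0$ for which the sum is at least $N_{d+e}-r$. For $s>n$ it implies the Saturation Gap Conjecture: $\gamma$ is the least $e>0$ with $(I_{\langle d\rangle})_{d+e}=I_{d+e}$.

### Previous results

For $s\le n$ the chopped ideal is a complete intersection [GKT, §2.1], and (ESC) follows from the Koszul complex. The main theorem of [GKT] proves (ESC) in these cases:

* $s=n+1$;
* $n=2$, $d$ odd and $s=(d+1)/2$;
* finitely many pairs $(n,r)$, by computer (for example $r\le2343$ in the plane);
* $s\ge\frac1n\binom{d+n}{n-1}$, that is $\gamma=1$, whenever the Ideal Generation Conjecture holds.

The Ideal Generation Conjecture is known for $n\le4$ [GM, GGR, Ba, Wa] and for $r$ large in terms of $n$ [HS]. I know of no further published cases of (ESC). For large $d$, these results leave open about $d^{n-1}/n!$ values of $r$ in degree $d$. This is a proportion $1/n$ of all values.

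### New results

**Theorem 1.** For every $n\ge3$ there is a constant $s_n$ such that (ESC) and the Saturation Gap Conjecture hold whenever $s\ge s_n$. In these cases
$$\dim(I_{\langle d\rangle})_{d+e}=\min\{sN_e,\;N_{d+e}-r\}\qquad(0\le e\le\gamma).$$

The number of undecided cases in degree $d$ is therefore bounded independently of $d$. Only $O_n(R^{1/n})$ values $r\le R$ remain undecided.

**Theorem 2.** For $n=2$, (ESC) holds for every $r$. For $s\ge3$ the saturation gap is
$$\gamma=\max\Big\{1,\ \Big\lceil \frac{2d}{s-1}\Big\rceil-3\Big\}.$$

Theorem 2 is a short deduction from the known cohomology of Steiner bundles on $\mathbb P^2$. Theorem 1 follows from the next result, in which $d$ need not be the initial degree.

**Theorem 3.** For every $n\ge3$ there is a constant $K_n$ with the following property. If $e\ge1$, $d\ge K_ne$, and $Z\subset\mathbb P^n$ is a general set of any number of points, then $S_e\otimes I(Z)_d\to I(Z)_{d+e}$ has maximal rank.

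For fixed $e$ and $d\gg0$, this is an asymptotic interpolation statement of the kind proved by Hirschowitz and Simpson [HS]. The new point is that the bound on $d$ is linear in $e$. This is needed because $\gamma$ grows linearly with $d$ when $s$ is fixed.

I do not compute $K_n$ or $s_n$, and I do not settle the remaining range $n\ge3$, $n+2\le s<s_n$.

### Method

A differential Horace argument, in the tradition of [HS, AH], reduces Theorem 3 to complete intersection curves cut out by forms of degree $O(e)$. We degenerate such a curve to a union of many smaller curves. Their genus turns a fixed positive fraction of the conditions into single linear conditions that can be moved independently. An approximate rank estimate then suffices, because Rado's theorem on independent transversals makes it exact.

## 2. Preliminaries

In §§2–7 we assume $n\ge3$. For $e\ge1$ put
$$M=\ker\big(S_e\otimes\mathcal O_{\mathbb P^n}\to\mathcal O_{\mathbb P^n}(e)\big),\qquad \rho=\operatorname{rk}M=N_e-1 .$$
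The fibre $M_p$ consists of the forms of degree $e$ vanishing at $p$. We identify the fibres of $M(d)$ and $M$ by choosing homogeneous coordinates for the points involved.

For a complete intersection $Y\subseteq\mathbb P^n$, possibly $\mathbb P^n$ itself, with coordinate ring $A$, put
$$V(Y,d)=\ker(S_e\otimes A_d\to A_{d+e}).$$
This equals $H^0(M(d)|_Y)$ if $\dim Y\ge1$. For a space $V$ of sections, $V(-Z)$ is the subspace vanishing on $Z$.

**Lemma 4.** Suppose a finite set $Z\subset Y$ imposes independent conditions on $A_d$, and let $I(Z)\subset A$ be its ideal. Then the maps
$$V(Y,d)\to M|_Z\qquad\text{and}\qquad S_e\otimes I(Z)_d\to I(Z)_{d+e}$$
have isomorphic kernels and cokernels.

*Proof.* Evaluation maps $0\to V(Y,d)\to S_e\otimes A_d\to A_{d+e}\to0$ to $0\to M|_Z\to S_e\otimes\Bbbk^Z\to\Bbbk^Z\to0$. Apply the snake lemma. ∎

The hypothesis on $Z$ is automatic if $V(Y,d)\to M|_Z$ is surjective.

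Suppose $0\to A''(-a)\xrightarrow{G}A\to A'\to0$ is an exact sequence of coordinate rings of complete intersections $Y'',Y,Y'$. For $d\ge a$, the snake lemma also gives an exact sequence
$$0\to V(Y'',d-a)\xrightarrow{G}V(Y,d)\to V(Y',d)\to0.\tag{1}$$

The next lemma is a form of the stationarity lemma of Ådlandsvik, Nenashev, and Blomenhofer–Casarotti; see [BC].

Let $\mathcal B$ be a vector bundle of rank $u\ge1$ on an irreducible variety, with an algebraic family of linear maps $\pi_x:\mathcal B_x\to W$ to a fixed finite-dimensional vector space. Let $h(l)$ be the dimension of the sum of $l$ general images. Put $a_l=h(l)-h(l-1)$ and $h_\infty=\max_l h(l)$.

**Lemma 5.** The sequence $(a_l)$ is non-increasing. Moreover:

(a) If $a_l=a_{l+1}$, then for general $(x,x_1,\dots,x_{l-1})$ the space $R_x=\pi_x^{-1}\big(\sum_{i<l}\operatorname{im}\pi_{x_i}\big)$, of dimension $u-a_l$, depends only on $x$.

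(b) Suppose no $l$ satisfies $0<a_l=a_{l+1}<u$. Then $h(l)=lu$ if $lu\le h_\infty-u^2$, and $h(l)=h_\infty$ if $lu\ge h_\infty+u^2$.

*Proof.* The space $R_x$ grows when the list of the $x_i$ is enlarged, so $(a_l)$ is non-increasing. In (a), adding a general entry to the list and then deleting another entry does not change $R_x$. All entries can be replaced in this way.

In (b), let $l_0$ be the number of terms equal to $u$. Then $a_l=0$ for $l\ge l_0+u$, and $l_0u\le h_\infty\le l_0u+u^2$. Both claims follow. ∎

## 3. A crude bound

For a reduced complete intersection $Y$, put
$$f(Y,d)=\dim A_d-\max\{|Z| : Z\subset Y_{\rm smooth},\ V(Y,d)\to M|_Z\text{ is surjective}\}.$$

**Lemma 6.** Let $e\ge(n+1)^2k$ and $j=n-c\ge1$. Let $Y$ be defined by $G_1,\dots,G_c$, where $G_i$ is a product of $b_i$ forms of degree $k$. Assume that choosing one factor of each $G_i$ always defines a smooth variety of dimension $j$, and that these varieties are distinct. If $d>\sum(b_i-1)k$, then
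$$f(Y,d)\le(n+1)\,b_1\cdots b_c\,(1+d/k)^{j-1}.$$
For each such $d$, the same bound holds in a neighbourhood of $Y$ in the family of complete intersections of its type.

*Proof.* First let all $b_i=1$, so that $Y$ is smooth and irreducible.

Suppose $1\le d<(n+1)k$. We show $f(Y,d)\le n+1$, and may assume $\dim A_d>n+1$. Take a set $Z$ of $\dim A_d-(n+1)$ general points. This number is at most the codimension of $Y$ in its embedding by $A_d$. By the general position theorem, the span of $Z$ meets $Y$ exactly in the reduced scheme $Z$.

Hence the equations of $Y$ and the forms of degree $d$ through $Z$ generate an ideal $\mathfrak a\subset S$ defining $Z$. Its generators have degree at most $D=(n+1)k$. The Koszul complex of sheaves on $\mathfrak a_D$ is exact off the finite set $Z$. Chasing cohomology through it, as in [GLP], gives $\mathfrak a_t=H^0(\mathcal I_Z(t))$ provided $H^i(\mathcal O(t-(i+1)D))=0$ for $1\le i\le n$. This holds for $t=d+e$, so Lemma 4 gives the claim.

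If $d\ge(n+1)k$, cut $Y$ by a general form of degree $k$ to get $Y'$. Sequence (1), with $Y''=Y$, gives
$$f(Y,d)\le f(Y,d-k)+f(Y',d).$$
When $Y'$ is finite, $A'_d=\Bbbk^{Y'}$ and $f(Y',d)=0$. The bound follows by induction on $j$ and $d$, using $(d/k)^{j-1}+(1+d/k)^{j-2}\le(1+d/k)^{j-1}$ for $j\ge2$.

For arbitrary $b_i$, split off one factor $G$ at a time, writing $Y=Y'\cup Y''$ with $G=0$ on $Y'$. The points used on $Y'$ and $Y''$ can be moved off $Y'\cap Y''$. So (1) gives $f(Y,d)\le f(Y'',d-k)+f(Y',d)$, and we conclude by induction.

Finally, the spaces $V(Y,d)$ form a vector bundle in families, and smooth points deform with $Y$. This proves the last assertion. ∎

## 4. Width and the Horace step

Let $Y$ be a smooth complete intersection of positive dimension, and let $o=(o_1,o_2)$ be two distinct points of $Y$.

**Definition.** The pair $(Y,o)$ has *width at most $u$ in degree $d$* if, for every subspace $\Lambda\subseteq M|_o=M_{o_1}\oplus M_{o_2}$, there is $z\ge0$ such that
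$$V(Y,d)\to (M|_o/\Lambda)\oplus M|_Z$$
is surjective for a general set $Z$ of $z$ points, and injective for a general set of $z+u$ points. The pair is *good* in degree $d$ if it has width at most $1$.

For a good pair, this map has maximal rank for any number of general points. The condition in the definition is open in $(Y,o,\Lambda)$. Since Grassmannians are proper, having width at most $u$ is open in $(Y,o)$.

**Lemma 7.** Let $\dim Y\ge2$, $a\ge3$ and $u\ge2$. Suppose a general divisor $Y'\in|\mathcal O_Y(a)|$ with two general marked points is good in degree $d+a$. If $(Y,o)$ has width at most $u$ in degree $d$, then it has width at most $u-1$ in degree $d+a$.

*Proof.* Fix $\Lambda$. Consider triples $(G,p_1,p_2)$ with $G\in A_a$, $G(p_1)=G(p_2)=0$, and $o_1,o_2,p_1,p_2$ distinct. They form an irreducible variety. As $a\ge3$, this variety dominates the space of data $(G(o_1),G(o_2),p_1,p_2)$.

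First choose general values for $G(o_1)$ and $G(o_2)$. They determine $\Lambda''=G^{-1}\Lambda\subseteq M|_o$. Next choose $p=(p_1,p_2)$ general in $Y^2$. Then choose $G$ with these data so that $(Y',p)$ is good in degree $d+a$, where $Y'=Y\cap\{G=0\}$.

Choose a general $Z\subset Y$ as in the definition of width, for degree $d$ and the subspace $\Lambda''$. Let $B$ be the kernel of the surjection
$$V(Y,d)\to(M|_o/\Lambda'')\oplus M|_Z.$$
No nonzero element of $B$ vanishes at $p_1,p_2$ and $u-2$ further general points.

Let $\Lambda'\subseteq M|_p$ be the image of $B$. By goodness there is $Z'\subset Y'$ such that
$$V(Y',d+a)\to(M|_p/\Lambda')\oplus M|_{Z'}\tag{2}$$
is surjective, and becomes injective when one general point is added to $Z'$.

Move each $p_i$ along a formal arc $p_i(t)$ in $Y$ with $G(p_i(t))=t$. Split (1) linearly. For $t\ne0$, write elements of $V(Y,d+a)$ as $G\sigma+t\tilde\sigma'$, where $\sigma\in V(Y,d)$ and $\tilde\sigma'$ is the lift of $\sigma'\in V(Y',d+a)$. Evaluate at $o$ modulo $\Lambda$, at $Z$, at $Z'$ and at $p(t)$, and divide the last two evaluations by $t$. Up to isomorphism of the target, the limit at $t=0$ is
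$$\Psi(\sigma,\sigma')=\big(\sigma|_o\bmod\Lambda'',\ \ \sigma|_Z,\ \ \sigma'|_{Z'},\ \ \sigma|_p+\sigma'|_p\big).$$

The map $\Psi$ is surjective. Indeed, $\sigma$ gives arbitrary values in the first two components, and pairs with $\sigma\in B$ give arbitrary values in the last two, by (2).

Now add one general point to $Z'$ and $u-2$ general points to $Z$. An element of the new kernel has $\sigma\in B$, so $\sigma'|_p\in\Lambda'$, and therefore $\sigma'=0$. Then $\sigma|_p=0$, so $\sigma=0$. Semicontinuity of rank finishes the proof. ∎

## 5. Good curves

### 5.1 Constants

Put
$$\lambda=(n+1)^2,\quad \tau=\frac{n!}{\lambda^{n-1}},\quad \xi=\frac{n-1}{2\lambda},\quad \theta=\tau(1-\xi),\quad \eta=\frac{\xi}{1-\xi},\quad \varepsilon=\frac{\theta\eta}{10}.$$
Then $\tau=\theta(1+\eta)<1$ and $\eta\le1/15$.

A complete intersection curve of type $(k,\dots,k)$ has degree $\delta=k^{n-1}$ and genus $g=1+\frac\delta2((n-1)k-n-1)$. Its Hilbert function in degree $t\ge(n-1)k$ is $t\delta+1-g$. As $k\to\infty$ and $t/k\to\lambda$,
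$$\frac{t\delta}{N_t}\to\tau,\qquad \frac{t\delta+1-g}{N_t}\to\theta,\qquad \frac g{t\delta-g}\to\eta.\tag{3}$$

Fix $k_0$ so large that, with $t_0=\lambda k_0$, the middle ratio in (3) is within $\varepsilon/4$ of $\theta$ for $k=k_0$ and $t_0-n\le t\le t_0$. Then fix $b$ so large that, with $q=b^{n-1}$,
$$4(N_{t_0}+1)b^{n-2}\le\varepsilon q,\qquad\text{and}\qquad N_{c+1}-N_c\le\varepsilon q\ \text{ whenever }N_c\le2q.\tag{4}$$
All these constants depend only on $n$.

In §§5–6, $e$ is sufficiently large in terms of $n$, and
$$m=\lfloor e/t_0\rfloor,\qquad k=mk_0 .$$
Thus $\lambda k\le e\le2\lambda k$, and $e/k\to\lambda$ as $e\to\infty$. From now on $\delta$ and $g$ refer to this $k$. Put $\beta=e\delta-g$. By (3), $\beta\ge8g$.

**Proposition 8.** For each $d\ge(b+2)e$, a general complete intersection curve of type $(bk,\dots,bk,(b+1)k)$ with two general marked points is good in degree $d$.

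The proof occupies the rest of this section.

### 5.2 A grid of curves

Let $J=(\mathbb Z/b)^{n-1}$ and $\tilde J=J\times\{1,2\}$. Given forms $G_{i,a}$ for $1\le i\le n-1$ and $a\in\mathbb Z/b$, put
$$\Gamma_j=\{G_{1,j_1}=\dots=G_{n-1,j_{n-1}}=0\}\qquad(j\in J).$$
For $\iota=(j,1)$ or $(j,2)$, write $\Gamma_\iota=\Gamma_j$. Let $\operatorname{ev}_p\in S_c^*$ denote evaluation at $p$.

**Lemma 9.** There are forms $G_{i,a}$ of degree $k$, defining a simple normal crossing divisor, with the following property. For general points $p_\iota\in\Gamma_\iota$, every $T\subseteq\tilde J$ and every $c\ge0$:

(a) if $N_c\le\theta|T|-\varepsilon q$, then $\sum_{\iota\in T}I(\Gamma_\iota)_e^\perp\otimes\operatorname{ev}_{p_\iota}=S_e^*\otimes S_c^*$;

(b) if $N_c\le(1-\theta)|T|-\varepsilon q$, then $\sum_{\iota\in T}I(\Gamma_\iota)_e\otimes\operatorname{ev}_{p_\iota}=S_e\otimes S_c^*$.

*Proof.* We first prove a version in bounded degree, with unconstrained points, and then pull it back.

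*Step 1: independent curves.* Fix $t$ with $t_0-n\le t\le t_0$. For a complete intersection curve $\Gamma^0$ of type $(k_0,\dots,k_0)$, let $U\subset W$ denote $I(\Gamma^0)_t^\perp\subset S_t^*$ in case (a), and $I(\Gamma^0)_t\subset S_t$ in case (b). Put $u=\dim U>0$ and $v=\dim W$.

Let $U_1,\dots,U_l$ come from independent general curves, and let $\alpha_1,\dots,\alpha_l\in\Bbbk$ be general. We claim that
$$\sum_{i=1}^lU_i\otimes(1,\alpha_i,\dots,\alpha_i^{w-1})=W\otimes\Bbbk^w\qquad\text{if }1\le w\le lu/v-v.\tag{5}$$

The group $GL_{n+1}$ acts on the first factor and preserves this family of subspaces. Since $W$ is irreducible, every invariant subspace of $W\otimes\Bbbk^w$ has the form $W\otimes P$. If it meets a general member of the family nontrivially, then $P$ contains a general vector $(1,\alpha,\dots,\alpha^{w-1})$, so $P=\Bbbk^w$. In particular, $h_\infty=vw$ in Lemma 5.

Suppose $0<a_i=a_{i+1}<u$. The nonzero spaces $R_x$ of Lemma 5(a) then span an invariant subspace, which must be all of $W\otimes\Bbbk^w$. This span lies in the sum of $i-1$ general members, contradicting $a_i>0$. So Lemma 5(b) applies and gives (5).

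*Step 2: the grid in bounded degree.* Take general forms $G^0_{i,a}$ of degree $k_0$, and general points $p_\iota\in\mathbb P^n$. We prove (a) and (b) for their curves $\Gamma^0_\iota$, with $t$ in place of $e$.

Partition $\tilde J$ into $2b^{n-2}$ classes, using the cosets of the diagonal subgroup in each copy of $J$. Curves in one class use disjoint sets of forms, so they are independent and general. Let $T_\nu$ be the part of $T$ in class $\nu$.

By the choice of $k_0$ and by (4), the hypothesis on $N_c$ gives
$$N_c\le|T|u/v-2b^{n-2}(v+1).$$
We can therefore write $N_c=\sum_\nu w_\nu$, where each integer $w_\nu$ is zero or satisfies $1\le w_\nu\le|T_\nu|u/v-v$. Discard the classes with $w_\nu=0$.

Choose a polynomial curve $z\mapsto p(z)$ lying on no hypersurface of degree $c$. For general numbers $z_\nu$, let $\mathbf e_{\nu,l}$, for $0\le l<w_\nu$, be the first $w_\nu$ Taylor coefficients of $\operatorname{ev}_{p(z)}$ at $z_\nu$. These vectors form a basis of $S_c^*$. This follows, one $\nu$ at a time, from the nonvanishing of the Wronskian of linearly independent polynomials.

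For $\iota\in T_\nu$, specialize $p_\iota$ to $p(z_\nu+\zeta\alpha_\iota)$. Apply the change of basis $\mathbf e_{\nu,l}\mapsto\zeta^{w_\nu-1-l}\mathbf e_{\nu,l}$, and divide $\operatorname{ev}_{p_\iota}$ by $\zeta^{w_\nu-1}$. As $\zeta\to0$, this vector tends to $\sum_l\alpha_\iota^l\mathbf e_{\nu,l}$. By (5), applied in each class, the limiting subspaces span. Hence so do the general ones.

*Step 3: pull-back.* Only finitely many triples $(t,T,c)$ occur. Fix forms $G^0_{i,a}$ with simple normal crossings that work for all of them. There is a nonzero multihomogeneous polynomial $\Delta$ on $(\mathbb P^n)^{\tilde J}$, independent of $e$, such that the conclusions of Step 2 hold wherever $\Delta\ne0$. They remain true for the same points if all the forms $G^0_{i,a}$ are moved by one element of $GL_{n+1}$.

After a general such move, put
$$G_{i,a}=G^0_{i,a}(x_0^m,\dots,x_n^m).$$
By Kleiman transversality these forms again have simple normal crossings. In particular, each $\Gamma_j$ is smooth and irreducible.

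The ring $S$ is free over $\Bbbk[x_0^m,\dots,x_n^m]$, with basis the monomials $x^\alpha$ having all $\alpha_i<m$. This gives decompositions
$$S_e\cong\bigoplus_\alpha S_{t(\alpha)},\qquad I(\Gamma_j)_e\cong\bigoplus_\alpha I(\Gamma_j^0)_{t(\alpha)},\qquad t(\alpha)=\frac{e-|\alpha|}m,$$
compatible for all $j$. The sums run over those $\alpha$ for which $t(\alpha)$ is an integer. For $m\ge t_0$, every such $t(\alpha)$ lies in $[t_0-n,t_0]$. Thus (a) and (b) hold wherever $\Delta\neq0$.

Finally, no $\Gamma_j$ lies on a hypersurface of degree less than $k$. So once $k>\deg\Delta$, the polynomial $\Delta$ does not vanish identically on $\prod_\iota\Gamma_\iota$. ∎

### 5.3 An approximate vanishing theorem

Fix forms and points as in Lemma 9. Put $G_i=\prod_aG_{i,a}$. These forms cut out the nodal curve $\Gamma=\bigcup_j\Gamma_j$, and the $p_\iota$ are $2q$ distinct smooth points of $\Gamma$.

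Let $H$ be a general form of degree $k$ through the $p_\iota$. Since $k>2q$, Bertini's theorem shows that $H$ and the $G_{i,a}$ together have simple normal crossings. Let $F_1,\dots,F_{n-1}$ be a general basis of the span of the $G_i$, and put
$$C=\{F_1=\dots=F_{n-2}=H=0\},$$
$$Y_0=\{F_1=\dots=F_{n-2}=HF_{n-1}=0\}=C\cup\Gamma .$$

At each point of $\Gamma\cap\{H=0\}$, the forms $F_1,\dots,F_{n-1},H$ give local coordinates. With Bertini's theorem, this shows that $C$ is smooth, hence irreducible, and that $Y_0$ is nodal. The curve $Y_0$ has the type in Proposition 8. The points $p_\iota$ lie on $C\cap\Gamma$, and $\deg C=b^{n-2}\delta$.

For $T\subseteq\tilde J$, let $M_T\subseteq M|_C$ be the sheaf of sections whose value at $p_\iota$ lies in $I(\Gamma_\iota)_e$ for every $\iota\in T$. Each quotient $M_{p_\iota}/I(\Gamma_\iota)_e$ has dimension $\beta$.

**Lemma 10.** Let $\mathcal G$ be a general line bundle on $C$ with $\chi(\mathcal G)=w>0$.

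(a) If $w\le\theta|T|-3\varepsilon q$, then $H^0(M_T\otimes\mathcal G)=0$.

(b) If $w\ge\theta|T|+3\varepsilon q$, then $H^1(M_T\otimes\mathcal G)=0$.

*Proof.* By semicontinuity, and by subtracting or adding points, it suffices to find one line bundle with the required vanishing. It must have $\chi\ge w$ in (a), and $\chi\le w$ in (b).

(a) By (4), there is $c\ge0$ with $w\le N_c\le\theta|T|-\varepsilon q$. As $c<k$, we have $H^0(\mathcal O_C(c))=S_c$. Let $D$ be a general effective divisor of degree $h^1(\mathcal O_C(c))$, and take $\mathcal G=\mathcal O_C(c)(D)$. Then $H^0(\mathcal G)=S_c$ and $\chi(\mathcal G)=N_c$. A section of $M_T\otimes\mathcal G$ is an element of $S_e\otimes S_c$ annihilated by all the subspaces in Lemma 9(a). It is therefore zero.

(b) Let $c\ge0$ be maximal with $N_c\le(1-\theta)|T|-\varepsilon q$, and take $c=-1$ if there is no such integer. In either case $N_c\ge(1-\theta)|T|-2\varepsilon q$.

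We have $\omega_C(-c)=\mathcal O_C(d')$, where
$$d'=(n-2)bk+k-n-1-c>(n-2)(b-1)k.$$
Lemma 6 applies to $\{G_1=\dots=G_{n-2}=H=0\}$, and hence to $C$, for the finitely many degrees $d'$ that occur. Together with Lemma 4, it gives a set $Z\subset C$, avoiding the $p_\iota$, such that $\mathcal G_0=\omega_C(-c)(-Z)$ satisfies:

* $h^0(\mathcal G_0)\le(n+1)b^{n-2}\le\varepsilon q$;
* $H^1(\mathcal G_0)=H^1(\omega_C(-c))=S_c^*$;
* $S_e\otimes H^0(\mathcal G_0)\to H^0(\mathcal G_0(e))$ is surjective.

By the last property, $H^1(M\otimes\mathcal G_0)$ injects into $S_e\otimes S_c^*$.

Take $\mathcal G=\mathcal G_0(\sum_{\iota\in T}p_\iota)$. There is an exact sequence
$$0\to M\otimes\mathcal G_0\to M_T\otimes\mathcal G\to\bigoplus_{\iota\in T}I(\Gamma_\iota)_e\to0,$$
whose last term is supported at the $p_\iota$. By Serre duality, the connecting map sends $I(\Gamma_\iota)_e$ onto $I(\Gamma_\iota)_e\otimes\operatorname{ev}_{p_\iota}\subseteq S_e\otimes S_c^*$. So the connecting map is surjective, by Lemma 9(b), or trivially if $c=-1$. Thus $H^1(M_T\otimes\mathcal G)=0$. Finally,
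$$\chi(\mathcal G)\le\varepsilon q-N_c+|T|\le\theta|T|+3\varepsilon q.\qquad∎$$

### 5.4 From approximate to exact

Fix distinct points $o_1,o_2\in C\setminus\Gamma$ and a subspace $\Lambda\subseteq M|_o$ of codimension $\kappa$. For a line bundle $\mathcal L$ trivialized at $o_1$ and $o_2$, let $H^0_\Lambda(M\otimes\mathcal L)$ be the space of sections whose value at $o$ lies in $\Lambda$. If $\mathcal L$ is a line bundle on $Y_0$ with $\chi(\mathcal L)=w$, the expected dimension of this space is
$$\chi_0=\rho w-e\deg Y_0-\kappa .$$

**Lemma 11.** For each of the two integers $w$ with $-\rho\le\chi_0<\rho$, there is such an $\mathcal L$ on $Y_0$ with
$$\dim H^0_\Lambda(M\otimes\mathcal L)\le\max(0,\chi_0).$$

*Proof.* We have $\deg Y_0=(q+b^{n-2})\delta$ and $0\le\kappa\le2\rho$. So (3) and (4) give
$$|w-\theta(1+\eta)q|\le b^{n-2}+4\le\varepsilon q.\tag{6}$$
Write $p_j=p_{(j,1)}$ and $p_j'=p_{(j,2)}$. Take a general line bundle $\mathcal G$ on $C$ with $\chi(\mathcal G)=w$, and trivialize it at all the marked points. Put
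$$B=\{\sigma\in H^0_\Lambda(C,M\otimes\mathcal G):\ \sigma(p_j)\in I(\Gamma_j)_e\text{ for all }j\in J\}.$$

*Step 1: rank estimates.* For $J'\subseteq J$, let $\operatorname{rk}(J')$ be the rank on $B$ of the map
$$\sigma\mapsto\big(\sigma(p_j')|_{\Gamma_j}\big)_{j\in J'}.$$
Put $T=(J\times\{1\})\cup(J'\times\{2\})$.

Suppose $|J'|\le\eta q/2$. By (6) and $\theta\eta=10\varepsilon$, we have $w-2\ge\theta|T|+3\varepsilon q$. Lemma 10(b) gives $H^1(M_T\otimes\mathcal G(-o_1-o_2))=0$. Hence $H^1(M\otimes\mathcal G)=0$, and all the conditions at $o$ and at the points indexed by $T$ are independent. It follows that $\operatorname{rk}(J')=\beta|J'|$, and that
$$\dim B=\rho w-e\deg C-\kappa-q\beta=\chi_0+qg .$$

If $\eta q/2<|J'|<2\eta q$, then passing to a subset gives
$$\operatorname{rk}(J')\ge\beta\lfloor\eta q/2\rfloor\ge\beta\eta q/4\ge g|J'|,$$
because $\beta\ge8g$.

If $|J'|\ge2\eta q$, then $w\le\theta|T|-3\varepsilon q$, and Lemma 10(a) gives $\operatorname{rk}(J')=\dim B$.

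In every case,
$$\operatorname{rk}(J')\ge\min(g|J'|,\dim B).\tag{7}$$

*Step 2: choosing divisors.* We use Rado's theorem [Ra] in its defect form. For nonempty subsets $X_1,\dots,X_N$ of a finite-dimensional vector space, the largest rank of a choice of one vector from each $X_i$ is
$$\min_{P\subseteq\{1,\dots,N\}}\Big(\dim\operatorname{span}\bigcup_{i\in P}X_i+N-|P|\Big).$$
Apply it to $g$ copies of each of the sets
$$X_j=\{\sigma\mapsto\sigma(p_j')(x)\ :\ x\in\Gamma_j\}\subseteq B^* .$$
By (7), the largest rank is $\min(qg,\dim B)$. Hence, for general effective divisors $D_j$ of degree $g$ on the curves $\Gamma_j$,
$$\dim\{\sigma\in B:\ \sigma(p_j')|_{D_j}=0\text{ for all }j\}=\max(0,\chi_0).\tag{8}$$

*Step 3: gluing.* Put $L_j=\mathcal O_{\Gamma_j}(D_j+p_j')$. This is a general line bundle of degree $g+1$, so it is base point free, and $L_j(-p_j-p_j')$ has no cohomology. Thus $H^0(L_j)$ has a basis $\phi_j,\phi_j'$ with $\operatorname{div}\phi_j=D_j+p_j'$ and $\phi_j'(p_j)=0$. The section $\phi_j'$ vanishes at no point of $D_j+p_j'$.

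Let $\tilde Y$ be the curve obtained from $Y_0$ by separating all nodes other than the $p_j$ and $p_j'$. For $t\ne0$, glue $\mathcal G$ to each $L_j$ by $1\mapsto\phi_j(p_j)$ at $p_j$, and by $1\mapsto t\phi_j'(p_j')$ at $p_j'$. This gives a line bundle $\tilde{\mathcal L}$ on $\tilde Y$ with $\chi(\tilde{\mathcal L})=w$.

The space $H^0_\Lambda(M\otimes\tilde{\mathcal L})$ consists of those $\sigma\in H^0_\Lambda(C,M\otimes\mathcal G)$ for which
$$\sigma(p_j)\phi_j+t\,\sigma(p_j')\phi_j'=0\quad\text{in }H^0(L_j(e)),\text{ for all }j.\tag{9}$$
For $t\ne0$, these equations imply $\sigma(p_j')|_{D_j}=0$. Adjoin these consequences to (9), and then set $t=0$. The resulting system defines the space in (8). So for general $t$,
$$\dim H^0_\Lambda(M\otimes\tilde{\mathcal L})\le\max(0,\chi_0).$$

It remains to restore the other nodes. For each of them, let $y',y''\in\tilde Y$ be its preimages. Descend $\tilde{\mathcal L}(\sum y')$ to $Y_0$ by the gluing conditions $\sigma(y')=t'\sigma(y'')$, in fixed trivializations. For $t'\ne0$ this gives a line bundle $\mathcal L$ with $\chi(\mathcal L)=w$. At $t'=0$ the same linear conditions cut out the sections of $M\otimes\tilde{\mathcal L}$. A general $t'$ therefore works. ∎

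### 5.5 Proof of Proposition 8

Consider nodal complete intersection curves $Y$ of the given type, with two marked smooth points. A line bundle on such a curve is given by a divisor supported at smooth points. So it extends, with its trivializations at $o$, to an étale neighbourhood in the family.

The conclusion of Lemma 11 is therefore an open condition on $(Y,o,\Lambda)$. It holds on $(Y_0,o)$ for every $\Lambda$. Since Grassmannians are proper, it holds for every $\Lambda$ on some smooth pair $(Y,o)$.

Let $g_Y$ be the genus of $Y$, and let $d\ge(b+2)e$. Adjunction and $(n-1)k\le e/8$ give $2g_Y\le\frac18(b+1)e\deg Y$. Also $w\le e\deg Y$. So, for each line bundle $\mathcal L$ just obtained, $\mathcal O_Y(d)\otimes\mathcal L^{-1}$ has degree
$$z=d\deg Y+1-g_Y-w\ge2g_Y+2 .$$
It therefore has a section with reduced zero set $Z$ and with any prescribed nonzero values at $o_1$ and $o_2$. Thus $\mathcal L\cong\mathcal O_Y(d)(-Z)$, compatibly with the trivializations.

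Since $H^1(M(d)|_Y)=0$, we have $\chi_0=\dim V(Y,d)-\kappa-z\rho$. Hence
$$V(Y,d)\to(M|_o/\Lambda)\oplus M|_Z$$
is surjective for the value of $z$ with $0\le\chi_0<\rho$, and injective for the next value. So $(Y,o)$ is good, and goodness is open. ∎

## 6. Theorem 3 for large $e$

Let $Y_1$ be a general curve as in Proposition 8. For $2\le j\le n$, let $Y_j$ be a general $j$-dimensional complete intersection of type $(bk,\dots,bk)$. In particular $Y_n=\mathbb P^n$.

We prove by induction that there are constants $c_j\ge b+2$, depending only on $n$, such that for each $d\ge c_je$ the general pair $(Y_j,o)$ is good in degree $d$. Proposition 8 gives $c_1=b+2$.

Let $j\ge2$. Let $a\le(b+1)e$ be the degree of the form that cuts $Y_{j-1}$ out of $Y_j$. Consider a degree $d_0$ with
$$c_{j-1}e\le d_0<c_{j-1}e+a.$$
Since $e\le2\lambda k$, Lemma 6 gives $f(Y_j,d_0)+2\le u_j$ for an integer $u_j$ depending only on $n$.

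A general set of $\dim A_{d_0}-f(Y_j,d_0)$ points imposes independent conditions on $V(Y_j,d_0)$. For large $e$ this set has at least two points, and we use two of them as $o$. On the other hand, no nonzero element of $V(Y_j,d_0)$ vanishes at $\dim A_{d_0}$ general points. So $(Y_j,o)$ has width at most $u_j$ in degree $d_0$.

By Lemma 7 and the induction hypothesis, the general pair is good in degree $d_0+la$ for each $l\ge u_j$. We may take $c_j=c_{j-1}+(b+1)u_j$.

Now take $j=n$ and $\Lambda=M|_o$. Lemma 4 gives Theorem 3 for $d\ge c_ne$ and all $e\ge e_1$, where $e_1$ depends only on $n$. The case $|Z|>N_d$ is trivial, since then $I(Z)_d=0$.

## 7. Theorem 3 for bounded $e$

Finitely many values of $e$ remain. It suffices to fix $e$ and prove that evaluation of $V=H^0(M(d))$ at general points has maximal rank for $d\gg0$. We use the known fact that $M$ is slope stable [Pa, Co].

**Lemma 12.** Fix $c>0$. For $d\gg0$, every subspace $V'\subseteq V$ of codimension at most $cd$ has the following property. For a general set $Z$ of $z$ points,
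$$\dim V'(-Z)=\begin{cases}\dim V'-z\rho,&\text{if }\dim V'-z\rho\ge\rho^2,\\ 0,&\text{if }\dim V'-z\rho\le-\rho^2.\end{cases}$$

*Proof.* Apply Lemma 5 to the maps $M_x^*\to V'^*$. We must exclude $a_l=a_{l+1}=a$ with $0<a<\rho$.

Suppose this occurs. By Lemma 5(a), the sections of $V'$ vanishing at $l-1$ general points generically generate a saturated subsheaf $\mathcal F(d)\subset M(d)$ of rank $a$ that does not depend on the points. Put $V''=V'\cap H^0(\mathcal F(d))$, and let $Z$ consist of $l$ general points.

At each point of $Z$, the sections vanishing at the other points span the fibre of $\mathcal F$. So $V''\to\mathcal F|_Z$ is surjective. As $V'(-Z)\subseteq V''$, the map $V'/V''\to(M/\mathcal F)|_Z$ is then injective. Thus $\dim V''\ge la$ and $\dim V'/V''\le l(\rho-a)$. Consequently
$$h^0(\mathcal F(d))\ge\frac a\rho\dim V'=aN_d-\frac{ae}\rho\,\frac{d^{n-1}}{(n-1)!}+O(d^{n-2}).\tag{10}$$
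Here we used $\dim V=N_eN_d-N_{d+e}$ and $n\ge3$.

Near a general line $\ell$, the sheaf $\mathcal F$ is a subbundle of $S_e\otimes\mathcal O$. So $\mathcal F|_\ell=\bigoplus_{i=1}^a\mathcal O(-m_i)$ with $m_i\ge0$. Stability gives $\sum m_i\ge(ae+1)/\rho$. This inequality survives replacing each $m_i$ by $\min(m_i,e)$.

Filter the sections of $\mathcal F(d)$ by their order of vanishing along $\ell$, whose conormal bundle is $\mathcal O(-1)^{n-1}$. This gives
$$h^0(\mathcal F(d))\le\sum_iN_{d-m_i}\le aN_d-\frac{ae+1}\rho\,\frac{d^{n-1}}{(n-1)!}+O(d^{n-2}).$$
The error terms are uniform in $\mathcal F$ and $V'$. This contradicts (10) for large $d$. ∎

It suffices to treat the two values of $r$ for which $\chi_0=\dim V-r\rho$ lies in $[-\rho,\rho)$. For each of them we construct a set $Z$ of $r$ points with $\dim V(-Z)\le\max(0,\chi_0)$.

Put $h=\rho^2+\rho$, and fix disjoint smooth plane cubics $E_1,\dots,E_h$. Choose reduced divisors $P_j\in|\mathcal O_{E_j}(d)|$ and points $y_j\in P_j$. Since $E_j$ has genus one, a form of degree $d$ vanishing at all but one point of $P_j$ vanishes on all of $P_j$.

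Let $V_1=V(-\bigcup P_j)$. For large $d$, the space $V$ surjects onto $\bigoplus_j H^0(M(d)|_{E_j})$. The cokernel of $H^0(M(d)|_{E_j})\to M|_{P_j}$ is $H^1(M|_{E_j})\cong S_e\otimes H^1(\mathcal O_{E_j})$, of dimension $\rho+1$. Hence
$$\dim V_1=\dim V-h(3d-1)\rho+h .$$
Let $Z'$ be a general set of $r-h(3d-1)$ points. By Lemma 12, the space $B=V_1(-Z')$ has dimension $\chi_0+h$.

Regard $\sigma\in V$ as a form $\sigma(x,y)$ of bidegree $(e,d)$ vanishing on the diagonal. For each $j$, take $2h$ points $p\in P_j\setminus\{y_j\}$, with directions $v_p$ not tangent to $E_j$. We fix these choices before $Z'$. Let $\psi_p(\sigma)$ be the derivative of $\sigma(y_j,\cdot)$ at $p$ in direction $v_p$.

For fixed $j$ and large $d$, these $2h$ functionals are independent on $V_1$. Indeed, by Serre vanishing, $H^0(M(d)\otimes\mathcal I_{\bigcup E_i})$ surjects onto the sum of the fibres of $M(d)\otimes \mathcal I_{E_j}/\mathcal I_{E_j}^2$ at any $2h$ points, and evaluation at $y_j$ is nonzero on $M_p$.

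Apply Lemma 12 to their common kernel in $V_1$. Since $\chi_0+h-2h<-\rho^2$, they have no nonzero common zero in $B$. We can therefore choose successively one of these points $p_j$ for each $j$, so that
$$\dim\Big(B\cap\bigcap_j\ker\psi_{p_j}\Big)=\max(0,\chi_0).\tag{11}$$

Let $Z_t$ be obtained from $Z'\cup\bigcup_j(P_j\setminus\{y_j\})$ by moving each $p_j$ to $p_j+tv_{p_j}$. It has $r$ points. If $\sigma\in V(-Z_t)$, then $\sigma(y_j,\cdot)$ vanishes on $P_j\setminus\{y_j,p_j\}$. It also vanishes at $y_j$, because $\sigma$ vanishes on the diagonal. So it vanishes at $p_j$. For $t\ne0$ we obtain
$$t^{-1}\big(\sigma(y_j,p_j+tv_{p_j})-\sigma(y_j,p_j)\big)=0 .$$
Adjoin these equations to those defining $V(-Z_t)$, and let $t\to0$. The limiting system defines the space in (11). Hence $\dim V(-Z_t)\le\max(0,\chi_0)$ for general $t$.

Together with Lemma 4 and §6, this proves Theorem 3. ∎

## 8. Proofs of Theorems 1 and 2

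**Proof of Theorem 1.** Take $K=K_n$ to be an integer at least $2$, and put $s_n=(2K+1)^n$. Suppose $s\ge s_n$. Since $s\le N_d\le(d+1)^n$, we have $d\ge2K$.

Put $e^*=\lfloor d/K\rfloor$. Then $d\le2Ke^*$, so
$$N_{d+e^*}\le(2K+1)^nN_{e^*}\le sN_{e^*}.$$
For $e<d$, the sum in (ESC) is just $sN_e$. Hence $\gamma\le e^*<d$, and Theorem 3 gives (ESC) for all $e\le\gamma$.

In particular $(I_{\langle d\rangle})_{d+\gamma}=I_{d+\gamma}$. Since $I$ is generated in degrees at most $d+1$, equality persists in all higher degrees. ∎

**Proof of Theorem 2.** The case $s\le2$ is the complete intersection case. Let $3\le s\le d$. If $2s\ge d+2$, then $I$ is generated in degree $d$ [GM, GGR], and both assertions hold with $\gamma=1$.

Otherwise put $a=d+2-2s\ge1$ and $b=d+1-s\ge a+2$. By the Hilbert–Burch and Bertini theorems, a general matrix gives a resolution
$$0\to S(-d-2)^b\to S(-d)^s\oplus S(-d-1)^a\to I(Z)\to0,$$
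where $Z$ is a reduced set of $N_d-s$ points with the generic Hilbert function.

The kernel and cokernel of $S_e\otimes I(Z)_d\to I(Z)_{d+e}$ are those of the linear block
$$S_{e-2}^b\to S_{e-1}^a .$$
On $\mathbb P^2$, a general $a\times b$ matrix of linear forms with $b\ge a+2$ has maximal rank in every degree. This is the statement that general Steiner bundles on $\mathbb P^2$ have natural cohomology; see [CHS, §1], where it is deduced from the weak Brill–Noether theorem of [GH] and its extension to prioritary sheaves.

By semicontinuity, $S_e\otimes I_d\to I_{d+e}$ has maximal rank for general points. For $e\ge1$, it is surjective exactly when $b\binom e2\ge a\binom{e+1}2$, that is, when
$$e\ge\frac{a+b}{b-a}=\frac{2d}{s-1}-3 .$$
The least such $e$ is at most $d-3$, so up to that point the sum in (ESC) equals $sN_e$. Surjectivity persists in higher degrees as before. ∎
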